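\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\oE}{\overline{\mathcal{E}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\oN}{\overline{\mathrm{N}}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\GG}{\mathrm{G}\Gamma_c}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
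\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Alp}{Alp}
\DeclareMathOperator{\br}{br}
\let\vhi=\varphi
\let\eps=\varepsilon

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hpo}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stable Rickard complexes and weights]{Stable Rickard complexes and the\\
inductive blockwise Alperin weight condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Li and Zhang reduced the inductive blockwise Alperin weight condition for
groups of Lie type in non-defining characteristic to quasi-isolated blocks.
We give a shorter proof, by showing that the condition passes through a suitable
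Rickard complex as soon as that complex is stable under automorphisms.
No information on stabilizers or extensions of Brauer characters is needed.
\end{abstract}

\maketitle

\section{Introduction}

Alperin's weight conjecture \cite{Al87} counts the simple modules of an
$\ell$-block by local data: they should be as numerous as the conjugacy classes
of weights of the block. Navarro and Tiep \cite{NT11} reduced its block-free form
to simple groups, and Sp\"ath \cite{Sp13} did the same for the blockwise form.
Her reduction asks that each simple group satisfy the \emph{inductive blockwise
Alperin weight (BAW) condition}, or be \emph{BAW-good}. This condition refines the
count by taking automorphisms and Clifford theory into account. (A proof of the
numerical conjecture has been announced in \cite{OA26}; we do not use it.)

For groups of Lie type in characteristic $p\ne\ell$, the equivalences of
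Bonnaf\'e--Rouquier \cite{BR03} and Bonnaf\'e--Dat--Rouquier \cite{BDR17} relate
each block to a quasi-isolated block of a Levi subgroup. Ruhstorfer
\cite{Ru22a,Ru22b} used them to reduce the inductive Alperin--McKay condition to
quasi-isolated blocks. Feng, Li and Zhang \cite{FLZ22} then obtained the
corresponding reduction for weights; see \cite{Zh26} for a recent application.
The purpose of this paper is a simpler proof of their theorem.

\begin{mainthm}\label{main}
Let $\bG$ be a simple, simply connected algebraic group in characteristic
$p\ne\ell$, with a Steinberg map $F$ such that $\bG^F/Z(\bG^F)$ is simple and has
universal covering group $\bG^F$. Suppose that iBAW-bijections exist for the
strictly quasi-isolated $\ell$-blocks listed in Hypothesis~\ref{hyp}. Then all
$\ell$-blocks of $\bG^F$ are BAW-good, and so $\bG^F/Z(\bG^F)$ is BAW-good
at~$\ell$.
\end{mainthm}

This is \cite[Thms.~1 and~5.7]{FLZ22} with one hypothesis omitted, namely their
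Assumption~5.3 on stabilizers and extensions of Brauer characters. That it can be
omitted is due to Feng and Wu \cite{FW26}, who derive it from the $A(\infty)$
theorem of Cabanes and Sp\"ath. In our proof the property is never used.

Let $G=\bG^F$ and let $L$ be the relevant Levi subgroup. In \cite{FLZ22} the
Bonnaf\'e--Rouquier bimodule and its analogues for the groups $\N_G(Q)$ are
\emph{extended} to groups of automorphisms, following \cite{Ru22a}. The criterion
of Brough--Sp\"ath \cite{BS22} is then checked for $G$ and a regular embedding,
with a separate discussion of type $\mathsf D_4$. We avoid all of these steps.
If the Rickard complex is merely \emph{stable} under automorphisms, then the
obstruction to extending it changes the Clifford theory of a simple module and of
a weight by the same factor set, and so it does not affect their comparison
(Theorem~\ref{thm:transfer}). The complex of \cite{BDR17} depends on a parabolic
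subgroup and need not be stable. It becomes stable when the Deligne--Lusztig
variety is multiplied by a suitable linear representation of $L$
(Proposition~\ref{prop:stable}). The bijection of weights is read off from the
complex directly, without Brauer categories or local Morita bimodules.

Two deep results are used, and both also underlie \cite{FLZ22}. They are the
results of \cite{BR03,BDR17} collected in Theorem~\ref{thm:BDR}, and Dade's
splitting theorem for endo-permutation modules. We keep the overall route of
\cite{Ru22b,FLZ22}, which goes from the simple components of $L$ to $L$ and then
to $G$. Describing relations between character triples by graded endomorphism
algebras is an idea of Marcus and Minuta \cite{MM21a,MM21b}, with roots in
\cite{Da73}; they work with equivalences between the extended algebras. The
complexes we call pure are shifted endosplit resolutions in the sense of Rickard
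\cite{Ri96}. Their degree functions are Miller's h-marks, and the twist we apply
is one of his endotrivial complexes \cite{Mi23,Mi24}. The statements on normal
subgroups and direct products in Section~\ref{sec:links} are essentially known in
the language of character triples \cite{NS14,Sp17,FLZ22,MRR26}. We prove them in
full, as they are part of the work to be simplified.

Section~\ref{sec:pre} collects facts on $\ell$-permutation modules.
In Section~\ref{sec:links} we restate the inductive condition in terms of modules.
Section~\ref{sec:lie} contains the transfer theorem and the construction of the
stable complex, and Theorem~\ref{main} is proved in Section~\ref{sec:red}.

\section{Preliminaries}\label{sec:pre}

\subsection{General notation}
Let $k$ be an algebraically closed field of characteristic $\ell$. Modules are
finite-dimensional, complexes are bounded, and $\simeq$ denotes homotopy
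equivalence. Blocks of a finite group $G$ are identified with their idempotents
in $kG$. We write $u_V$ for the action of $u\in kG$ on a module $V$. The
\emph{truncation} of $u$ to a subgroup is obtained by deleting the terms outside
that subgroup. We put $\oN_G(Q)=\N_G(Q)/Q$, and $A_x$ is the stabilizer of $x$ in
a group $A$. For $a\in\Aut(G)$, a linear map $f:V\to W$ is \emph{$a$-semilinear}
if $f(gv)=a(g)f(v)$ for all $g$ and $v$. Equivalently, $f$ is a homomorphism from
the twisted module ${}^aV$ to $W$.

\subsection{Modular representations}
We write $V(Q)$ for the Brauer construction of $V$ at an $\ell$-subgroup $Q$, and
$\br_Q$ for the Brauer homomorphism. The following facts are standard; see
\cite[Ch.~5]{Li18}.
\begin{enumerate}[(P1)]
\item On $\ell$-permutation modules the Brauer construction commutes with tensor
products and duals, and $(k\Omega)(Q)=k\Omega^Q$ for a $G$-set $\Omega$.
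\item The map $W\mapsto W(Q)$ is a bijection from the indecomposable
$\ell$-permutation $kG$-modules with vertex $Q$ to the indecomposable projective
$k\oN_G(Q)$-modules. For such $W$, we have $W(R)=0$ unless $R$ is conjugate to a
subgroup of $Q$.
\item If $V,W$ are $\ell$-permutation $kG$-modules and $W(Q)$ is projective, then
$\Hom_G(V,W)\to\Hom_{\oN_G(Q)}(V(Q),W(Q))$ is onto. (By Higman's criterion each
map in the target is a trace from the trivial subgroup, and lifts to a trace
from~$Q$.)
\item Over a group algebra, a complex of projective modules with cohomology in a
single degree is homotopy equivalent to that cohomology, which is projective.
\end{enumerate}

A \emph{weight} of $G$ is a pair $(Q,\vhi)$, where $\vhi$ is a defect zero
character of $\oN_G(Q)$. Its \emph{weight module} is the module $W$ in (P2) for
which $W(Q)$ is the simple projective module with Brauer character $\vhi^0$.
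Thus the set $\Alp(b)$ of classes of weights of a block $b$ is identified with the
set of weight modules in $b$.

The next lemma is well known (compare \cite[\S4]{Ri96}), and the one after it is
due to Bouc \cite{Bo98}.

\begin{lem}\label{lem:tensor}
Let $R$ be an $\ell$-group and let $V,W$ be $\ell$-permutation
$k[H\times R]$-modules, with $V$ projective over $H$. Then, naturally in $V$
and $W$,
\[(V\otimes_HW)(R)\cong\bigoplus_\phi V(R_\phi)\otimes_{\C_H(\phi(R))}W(R_\phi).\]
Here $\phi$ runs over the homomorphisms $R\to H$ up to $H$-conjugacy, and
$R_\phi\le H\times R$ is the graph of $\phi$.
\end{lem}

\begin{proof}
Put $U=V\otimes W$, so that $V\otimes_HW$ is the module of coinvariants $U_H$.
The inclusions $U^{R_\phi}\subseteq U$ induce a map
$\bigoplus_\phi U(R_\phi)_{\C_H(\phi(R))}\to U_H(R)$ that is natural in $U$.
So we may replace $U$ by $k\Omega$, with $H$ acting freely on $\Omega$. An orbit
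$H\omega$ is $R$-stable exactly when $\omega$ is fixed by some $R_\phi$. This
$\phi$ is unique, and replacing $\omega$ by $h\omega$ conjugates it by $h$. Hence
$(\Omega/H)^R=\coprod_\phi\Omega^{R_\phi}/\C_H(\phi(R))$.
\end{proof}

\begin{lem}\label{lem:bouc}
Let $E$ be a complex of $\ell$-permutation $kG$-modules such that each $E(Q)$ has
cohomology only in degree $0$. Then $E\simeq H^0(E)$.
\end{lem}

\begin{proof}
Remove all contractible summands. Suppose that the lowest non-zero term $E^i$ has
$i<0$, and let $W$ be an indecomposable summand of it, with vertex $Q$. The map
$W(Q)\to E^{i+1}(Q)$ is injective, so it has a retraction, which lifts to
$E^{i+1}\to W$ by (P3). The composite $W\to E^{i+1}\to W$ is not nilpotent, hence
is invertible. This gives a contractible summand of $E$, a contradiction. By
duality there are no terms of positive degree either.
\end{proof}

\subsection{Equivalences and pure complexes}
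Let $L\le G$. We view $(kG,kL)$-bimodules as $k[G\times L]$-modules and put
$\Delta Q=\{(x,x)\mid x\in Q\}$ for $Q\le L$. A complex $C$ of bimodules is
\emph{splendid} if its terms are relatively $\Delta L$-projective
$\ell$-permutation modules. The terms of $C(\Delta Q)$ are then projective over
$\C_G(Q)$ and over $\C_L(Q)$. Given central idempotents $e_G\in kG$ and
$e_L\in kL$, we call $C$ a \emph{Rickard complex} for $(e_G,e_L)$ if $C=e_GCe_L$,
$C^*\otimes_GC\simeq kLe_L$ and $C\otimes_LC^*\simeq kGe_G$.

Let $d$ be an integer-valued function on the $\ell$-subgroups of $L$. We call $C$
\emph{pure of degree $d$} if it is splendid and each $C(\Delta Q)$ has cohomology
only in degree $d(Q)$. We then write $H(C)=H^{d(1)}(C)$. The following is a
variant of arguments in \cite[\S7]{Ri96} and \cite[Appendix]{BDR17}.

\begin{lem}\label{lem:rigid}
If $C$ and $C'$ are pure of the same degree, then each bimodule map
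$H(C)\to H(C')$ is induced by a unique homotopy class of maps $C\to C'$. In
particular, $H(C)\cong H(C')$ implies $C\simeq C'$.
\end{lem}

\begin{proof}
Consider the complex of $kL$-modules $E=\Hom_G^\bullet(C,C')\cong C^*\otimes_GC'$.
Apply Lemma~\ref{lem:tensor} to $G\times Q$, where $Q\le L$. As $C$ is splendid,
only the inclusion $Q\to G$ contributes, so
$E(Q)\cong C(\Delta Q)^*\otimes_{\C_G(Q)}C'(\Delta Q)$. By (P4) this has
cohomology only in degree $0$. Lemma~\ref{lem:bouc} gives
$E\simeq\Hom_G(H(C),H(C'))$. Now take $L$-fixed points and then $H^0$.
\end{proof}

\section{Linked modules and the inductive BAW condition}\label{sec:links}

In this section a finite group $A$ acts on a finite group $G$ by automorphisms,
not necessarily faithfully.

\subsection{Linked modules}
For a $kG$-module $V$, let $\cE_a(V)$ be the space of $a$-semilinear maps
$V\to V$. Composition makes $\cE(V)=\bigoplus_{a\in A}\cE_a(V)$ an $A$-graded
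algebra. Let $\oE(V)$ be its quotient by the largest nilpotent graded ideal.
By the pigeonhole principle, a graded ideal is nilpotent if its part of degree $1$
is. So in degree $a$ we divide by the maps ${}^aV\to V$ none of whose components
between indecomposable summands is an isomorphism.

If $V$ is indecomposable, then $\oE_a(V)=0$ for $a\notin A_V$, while for
$a\in A_V$ it is a line, spanned by any $a$-semilinear bijection. Consequently:
\begin{enumerate}[(P1)]\setcounter{enumi}{4}
\item If $V,V'$ are $A$-stable indecomposable modules, possibly for different
groups, then any graded algebra homomorphism $\cE(V)\to\cE(V')$ induces an
isomorphism $\oE(V)\to\oE(V')$.
\end{enumerate}
Put
\[\cZ_a(G)=\{u\in kG\mid ug=a(g)u\text{ for all }g\in G\}.\]
Each $u\in\cZ_a(G)$ gives an element $u_V$ of $\cE_a(V)$, and we use the same
symbol for its image in $\oE_a(V)$.

\begin{defn}
An \emph{$A$-link} between $kG$-modules $V$ and $W$ is a graded algebra
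isomorphism $\iota:\oE(V)\to\oE(W)$ with $\iota(u_V)=u_W$ for all $a\in A$ and
$u\in\cZ_a(G)$. An \emph{$A$-matching} is an $A$-equivariant bijection between
two sets of isomorphism classes of indecomposable modules, under which
corresponding modules are linked. An $A$-stable central idempotent $e$ of $kG$ is
\emph{$A$-good} if there is an $A$-matching between the simple modules and the
weight modules of $kGe$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $V$ and $W$ be indecomposable $kG$-modules.
\begin{enumerate}[\rm(i)]
\item If $V,W$ are linked, then they have the same stabilizer and the same block,
and ${}^aV,{}^aW$ are linked for all $a\in A$.
\item If $A_V=A_W$, the existence of a link depends only on the image of $A_V$ in
$\Out(G)$.
\item Let $b$ be the block of $V$ and $u\in\cZ_a(G)$. If $u_V\neq0$ in $\oE_a(V)$,
then $ub$ is a unit of $kGb$.
\end{enumerate}
\end{lem}

\begin{proof}
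Part (i) follows from the definition, as $\cZ_1(G)=Z(kG)$.

For (ii), let $\Gamma\le\Aut(G)$ be the full preimage of that image. A
$\Gamma$-link pulls back to an $A$-link. Conversely, let $\iota$ be an $A$-link.
Write $\gamma\in\Gamma$ as $\operatorname{ad}(g)\circ a$ with $g\in G$ and
$a\in A_V$. Then $\cE_\gamma(V)=g_V\cE_a(V)$ and $\cZ_\gamma(G)=g\cZ_a(G)$, and we
send $g_Vf$ to $g_W\iota(f)$. If also $\gamma=\operatorname{ad}(g')\circ a'$, then
$g'^{-1}g\in\cZ_{a'a^{-1}}(G)$, so this is well defined. It is multiplicative
because $fg_V=a(g)_Vf$.

In (iii), $u$ acts bijectively on $V$. So $u^{|A|}b$ is a non-nilpotent element
of the local ring $Z(kGb)$.
\end{proof}

By (i), a bijection of $A$-orbits with linked representatives extends to a
matching, and $e$ is $A$-good if and only if each block $b$ in $e$ is $A_b$-good.
By (ii), matchings depend only on the image of $A$ in $\Out(G)$.

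If $a(Q)=Q$, then an $a$-semilinear map on $V$ induces one on $V(Q)$. Moreover:
\begin{enumerate}[(P1)]\setcounter{enumi}{5}
\item An element $u\in\cZ_a(G)$ acts on $V(Q)$ as its truncation to $\N_G(Q)$.
\end{enumerate}
Indeed, the coefficients of $u$ are constant on the orbits of the action
$g\mapsto a(x)gx^{-1}$ of $x\in Q$ on $G$. The orbits outside $\N_G(Q)$ have
length greater than $1$, and the sum over such an orbit maps $V^Q$ to traces from
a proper subgroup of $Q$.

\subsection{Block isomorphisms between modular character triples}
Let $(X,G,\psi)$ and $(H,G\cap H,\theta)$ be modular character triples with
$X=GH$, such that $H$ contains $\C_X(D)$ for a defect group $D$ of the block of
$\theta$. We use Sp\"ath's description of block isomorphisms by class sums
(\cite[Prop.~3.7]{Sp17}; see also \cite[Lemmas~3.3 and~3.5]{MRR26}). It says that
$(X,G,\psi)\geqslant_b(H,G\cap H,\theta)$ if and only if the triples have
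associated projective representations $\cP,\cP'$ over $k$ such that
\begin{itemize}
\item their factor sets agree on $H$, and
\item for each $G$-conjugacy class $K\subseteq X$, the matrices
$\sum_{x\in K}\cP(x)$ and $\sum_{x\in K\cap H}\cP'(x)$ are given by the same scalar.
\end{itemize}
The classes of size one give the usual condition on $\C_X(G)$.

\begin{lem}\label{lem:triples}
Let $S$ be a simple module with Brauer character $\psi$, and let $W$ be the weight
module of $(Q,\vhi)$. Suppose that $A$ fixes both, and put $X=G\rtimes A$. Then
$S$ and $W$ are $A$-linked if and only if
\begin{equation}\label{eq:triple}
(X,G,\psi)\geqslant_b(\N_X(Q),\N_G(Q),\vhi^0).
\end{equation}
\end{lem}

\begin{proof}
Put $H=\N_X(Q)$. Then $X=GH$ and $H$ fixes $\vhi$. Also $\C_X(D)\le H$, since
$Q\le D$. By Lemma~\ref{lem:basic}(ii) we may consider $H$-links, and by (P5) we
identify $\oE(W)$ with $\cE(W(Q))$. Fix $\cP$; then $\cP(h)$ spans $\cE_h(S)$.
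The rule $\cP'(h)=\iota(\cP(h))$ identifies the associated $\cP'$ having the same
factor set with the graded isomorphisms $\iota$ such that $\iota(g_S)=g_W$ in
degree $g$ for all $g\in\N_G(Q)$.

For $h\in H$, the $G$-class sums in $Gh^{-1}$ have the form $uh^{-1}$, and these
elements $u$ span $\cZ_h(G)$. By (P6), the two scalars attached to such a class
are $u_S\cP(h^{-1})$ and $u_W\cP'(h^{-1})$. They agree exactly when
$\iota(u_S)=u_W$.
\end{proof}

As in \cite[Def.~3.5]{FLZ22}, an \emph{iBAW-bijection} for a block $b$ is an
$\Aut(G)_b$-equivariant bijection $\IBr(b)\to\Alp(b)$, $\psi\mapsto(Q,\vhi)$,
satisfying \eqref{eq:triple} with $A=\Aut(G)_\psi$. So $b$ has an iBAW-bijection
if and only if it is $\Aut(G)_b$-good.

If $G$ is the universal covering group of a simple group, then $b$ is
\emph{BAW-good} if there is an equivariant bijection for which \eqref{eq:triple}
holds with $G/Z$ in place of $G$, where $Z=Z(G)\cap\ker\psi$; see
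\cite[Thm.~4.4]{Sp17} and \cite[\S3.5]{FLZ22}. As $Z$ contains the $\ell$-part of
$Z(G)$, one may equally start from the universal $\ell'$-covering group.

\subsection{Normal subgroups}
In this subsection $N$ is an $A$-stable normal subgroup of $G$, so that
$X=G\rtimes A$ acts on $N$. We write $\Ind$ for $\Ind_N^G$.

\begin{lem}\label{lem:ind}
Let $V,W$ be $X$-linked $kN$-modules. There are decompositions
$\Ind V=\bigoplus_iV_i$ and $\Ind W=\bigoplus_iW_i$ into indecomposable modules
such that $V_i$ and $W_i$ are $A$-linked, and ${}^aV_i\cong V_j$ if and only if
${}^aW_i\cong W_j$.
\end{lem}

\begin{proof}
For $f\in\cE_{ga}(V)$, define $\pi(f)\in\cE_a(\Ind V)$ by
$h\otimes v\mapsto a(h)g^{-1}\otimes f(v)$. This is an algebra homomorphism. Let
$T$ be a transversal of $N$ in $G$. By Frobenius reciprocity, $\pi$ maps
$\bigoplus_{g\in T}\cE_{ga}(V)$ bijectively onto $\cE_a(\Ind V)$. Also
$\pi(n_V)=1$ for $n\in N$, where $n_V$ is taken in degree $n$. Hence $\oE(\Ind V)$
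is obtained from $\oE(V)$ by imposing the relations $n_V=1$ and then dividing by
the largest nilpotent $A$-graded ideal. An element $u\in\cZ_a(G)$ can be written
as $\sum_{g\in T}g^{-1}u_g$ with $u_g\in\cZ_{ga}(N)$, and it acts on $\Ind V$ as
$\sum_g\pi((u_g)_V)$. So the given link induces an $A$-link $\iota$ between
$\Ind V$ and $\Ind W$.

Write $1=\sum\eta_i$ with primitive orthogonal idempotents of $\oE_1(\Ind V)$.
Lift the $\eta_i$ and the $\iota(\eta_i)$ to obtain the two decompositions. The
claims follow because $\oE(V_i)=\eta_i\oE(\Ind V)\eta_i$, and because
${}^aV_i\cong V_j$ exactly when $\eta_j\oE_a(\Ind V)\eta_i\ne0$.
\end{proof}

We need Dade's splitting theorem, in the form proved by Puig \cite{Pu86}; see also
\cite[Thm.~4.2]{Fu23}.

\begin{thm}[Dade, Puig]\label{thm:dade}
Let $D$ be an $\ell$-group and $P$ a $kD$-module such that $\Lambda=\End_k(P)$ is
a permutation $kD$-module with $\Lambda(D)\ne0$. Then the Brauer homomorphism
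$(\Lambda^D)^\times\to\Lambda(D)^\times$ extends to a group homomorphism $\beta$
defined on the normalizer in $\Lambda^\times$ of the image of $D$.
\end{thm}

The next lemma is the Dade--Glauberman--Nagao correspondence. The use of
Theorem~\ref{thm:dade} to control its Clifford theory goes back to
\cite{Da80,Tu08}.

\begin{lem}\label{lem:dgn}
If $G/N$ is an $\ell$-group, there is an $A$-matching between the modules
$\Ind W$, for $W$ a weight module of $N$, and the weight modules of $G$.
\end{lem}

\begin{proof}
We first construct the bijection. By Green's theorem the modules $\Ind W$ are
indecomposable. They correspond to the $G$-classes of pairs $(Q,\eps)$, where
$Q\le N$ and $\eps$ is a defect zero block of $K=\oN_N(Q)$. Fix $Q$ and put
$H=\oN_G(Q)$. If $R\cap N=Q$ then $\N_G(R)\le\N_G(Q)$. So, writing $D=R/Q$, the
classes of weights $(R,\vhi)$ of $G$ with $R\cap N$ conjugate to $Q$ are the
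classes of weights $(D,\vhi)$ of $H$ with $D\cap K=1$.

For such $D$, the group $\C_K(D)=\N_K(D)$ is normal of $\ell$-power index in
$\oN_H(D)$. Hence the characters $\vhi$ are those induced from the defect zero
blocks of $\C_K(D)$ whose stabilizer in $\N_H(D)$ is $D\times\C_K(D)$. By Brauer's
first main theorem for $KD$, the map $\br_D$ is a bijection from the $D$-stable
defect zero blocks $\eps$ of $K$ with $\br_D(\eps)\ne0$ to the defect zero blocks
of $\C_K(D)$. For given $\eps$, these conditions say that $D$ lies in a defect
group of $\eps$, viewed as a block of $H_\eps$. Those defect groups are conjugate
complements to $K$ in $H_\eps$ by \cite[Thm.~9.17]{Na98}. Since normalizers grow
in $\ell$-groups, the condition on the stabilizer says that $D$ is a whole defect
group. Thus classes of pairs $(Q,\eps)$ correspond bijectively to classes of
weights of $G$. The bijection is canonical, hence equivariant.

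Now fix $Q,\eps,D$ as above. Let $U=\Ind W$, and let $U'$ be the corresponding
weight module of $G$, with vertex $R$. By Lemma~\ref{lem:basic}(ii) we may replace
$A$ by the stabilizer of $(Q,\eps,D)$ in $X$. We have $U(Q)=\Ind_K^HW(Q)$. Let $P$
be the $\eps$-component of its head; this is the extension of $W(Q)$ to
$H_\eps=KD$. Let $P'=\br_D(\eps)U'(R)$, a simple module for
$\N_{KD}(D)=D\times\C_K(D)$ on which $D$ acts trivially. By (P5),
$\oE(U)\cong\cE(P)$ and $\oE(U')\cong\cE(P')$. By (P6), an element of $\cZ_a(G)$
acts on $P$ as an element $u=\sum u_gg$ of $\cZ_a(KD)$, obtained by truncation
and reduction modulo $Q$, and it acts on $P'$ as the truncation $u'$ of $u$ to
$\N_{KD}(D)$.

We have $\Lambda=\End_k(P)\cong kK\eps$ and
$\Lambda(D)\cong k\C_K(D)\br_D(\eps)\cong\End_k(P')$, so Theorem~\ref{thm:dade}
applies. Clearly $\beta(g_P)=g_{P'}$ for $g\in\C_K(D)$. This also holds for
$g\in D$, since $\beta(g_P)$ is then central and of $\ell$-power order. Each
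$a$-semilinear bijection $f$ of $P$ normalizes the image of $D$, and $\beta(f)$ is
$a$-semilinear because $\beta$ is a homomorphism. So $\beta$ gives a graded
isomorphism $\cE(P)\to\cE(P')$.

Finally, write $u_P=\lambda f$ with $\lambda\in k$, and apply the Brauer
homomorphism to $\lambda=\sum u_gf^{-1}g_P$. Conjugation by $x\in D$ permutes the
terms according to $g\mapsto a(x)gx^{-1}$, so only the fixed $g$ survive. Therefore
\[\lambda\beta(f)=\sum_{g\text{ fixed}}u_g\,g_{P'}=u'_{P'},\]
where the last step holds because $D$ acts trivially on $P'$. Thus $\beta$ gives
a link.
\end{proof}

\begin{prop}\label{prop:up}
Suppose that $G/N$ is solvable. If a central idempotent $e$ of $kN$ is $X$-good,
then it is $A$-good as a central idempotent of $kG$.
\end{prop}

\begin{proof}
Using an $A$-stable normal series, we may assume that $G/N$ is an $\ell$-group or
an $\ell'$-group. Let $\cS$, respectively $\cW$, consist of the indecomposable
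summands of the modules induced from simple modules, respectively weight modules,
of $kNe$. Restriction to $N$ shows that a summand of $\Ind V$ determines the
$G$-orbit of $V$. So Lemma~\ref{lem:ind}, applied to representatives of the
$X$-orbits, gives an $A$-matching between $\cS$ and $\cW$.

Let $G/N$ be an $\ell'$-group. By Clifford theory $\cS$ is the set of simple
$kGe$-modules. Each indecomposable $\ell$-permutation $kG$-module $U$ is a summand
of $\Ind W$ for some indecomposable $\ell$-permutation $kN$-module $W$. Whenever
this happens, $U$ and $W$ have a common vertex $Q$, and $U(Q)$ is a summand of the
module induced from $W(Q)$. Again by Clifford theory, $U(Q)$ is simple if and only
if $W(Q)$ is. So $\cW$ is the set of weight modules of $kGe$.

Let $G/N$ be an $\ell$-group. By Green's theorem \cite[Thm.~8.11]{Na98} and
Frobenius reciprocity, taking heads is a bijection from $\cS$ to the simple
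$kGe$-modules. It is a matching by (P5). Lemma~\ref{lem:dgn} matches $\cW$ with
the weight modules of $kGe$.
\end{proof}

\subsection{Direct products and central quotients}

\begin{lem}\label{lem:prod}
Let $b=b_1\otimes\dots\otimes b_n$ be a block of $G=G_1\times\dots\times G_n$.
Suppose that $A$ fixes $b$ and permutes the $G_i$, and that each $b_i$ has an
iBAW-bijection. Then $b$ is $A$-good.
\end{lem}

\begin{proof}
The simple modules and the weight modules of $G$ are the outer tensor products of
those of the factors. Choose one matching $S_i\mapsto W_i$ for each isomorphism
type of pair $(G_i,b_i)$. Then $S=\bigotimes S_i\mapsto W=\bigotimes W_i$ is an
$A$-equivariant bijection.

Fix $S$, and identify the factors for which the pairs $(G_i,S_i)$ are isomorphic.
Then $A_S$ acts through a product of wreath products
$\Aut(G_i)_{S_i}\wr\fS_m$. Choose links $\iota_i$ that are equal on identified
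factors. If $b_i$ has defect zero, then $S_i=W_i$ and we take the identity. Define
a graded isomorphism $\iota$ by
\[\textstyle(\bigotimes f_i)\circ\tau\longmapsto(\bigotimes\iota_i(f_i))\circ\tau,\]
where $\tau$ permutes identified tensor factors.

We check that $\iota(u_S)=u_W$ for $a\in A_S$ and $u\in\cZ_a(G)$. In general
$\cZ_{(a',a'')}(G'\times G'')=\cZ_{a'}(G')\otimes\cZ_{a''}(G'')$. So we may discard
the factors of defect zero, and the equality holds if $a$ stabilizes each remaining
factor. Otherwise $a$ moves some $z\in Z(kGb)=\bigotimes Z(kG_ib_i)$, since each of
these centres has dimension greater than $1$. As $u(z-a(z))=0$, both sides vanish
by Lemma~\ref{lem:basic}(iii).
\end{proof}

\begin{lem}\label{lem:central}
Let $V,W$ be $A$-stable, $A$-linked indecomposable $kG$-modules. Let $Z\le Z(G)$
be $A$-stable and act trivially on both. If the Sylow $\ell$-subgroup $Z_\ell$ of
$Z$ is cyclic or a Klein four group, then $V,W$ are $A$-linked as modules for
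$\bar G=G/Z$.
\end{lem}

\begin{proof}
Let $\iota$ be the given link. As $Z$ is central, $V$ and $W$ lie in a common
block $\bar b$ of $\bar G$. Let $A_0\unlhd A$ consist of the $a$ for which
$\cZ_a(\bar G)$ contains a unit $u$ of $k\bar G\bar b$. For such $a$ we have
$\cZ_a(\bar G)\bar b=Z(k\bar G\bar b)u$, so $\iota(u_V)=\delta(a)u_W$ for a scalar
$\delta(a)$ independent of $u$. The map $\delta:A_0\to k^\times$ is an
$A$-invariant homomorphism. It suffices to extend it to a homomorphism on $A$.
For then, by Lemma~\ref{lem:basic}(iii), we obtain a link for $\bar G$ on
multiplying $\iota$ by $\delta(a)^{-1}$ in degree $a$.

We claim that $\delta(a)=1$ if $a\in A_0$ centralizes $Z_\ell$. We may assume that
$a$ has order $m$ prime to $\ell$. After multiplying $u$ by a central unit, we may
assume that $u^m=\bar b$. Then $m^{-1}\sum_{i=1}^m(ua^{-1})^i$ is a central
idempotent of $k[\bar G\rtimes\langle a\rangle]$. It lifts to a central idempotent
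of $k[G\rtimes\langle a\rangle]$, because $Z_\ell$ is central in that group
\cite[Thms.~9.9 and~9.10]{Na98}. The component of the lift in $kGa^{-1}$ shows
that $u$ lifts to $\cZ_a(G)$, which proves the claim.

Thus $\delta$ is an invariant character of a normal subgroup of the image of $A$
in $\Aut(Z_\ell)$. If this image is abelian, $\delta$ extends. Otherwise it is
$\fS_3$ and $\ell=2$, which forces $\delta=1$.
\end{proof}

\section{Stable Rickard complexes and finite groups of Lie type}\label{sec:lie}

\subsection{Transferring the inductive condition}
If $a\in\Aut(G)$ stabilizes $L\le G$, we write ${}^aC$ for the twist of a complex
of bimodules by $(a,a)$.

\begin{thm}\label{thm:transfer}
Let $A$ act on $G$, stabilizing a subgroup $L$ and central idempotents
$e_G\in kG$ and $e_L\in kL$. Let $C$ be a pure Rickard complex for $(e_G,e_L)$
with ${}^aC\simeq C$ for all $a\in A$. If $e_L$ is $A$-good, then so is $e_G$.
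\end{thm}

\begin{proof}
Let $d$ be the degree of $C$. We construct bijections $V\mapsto V'$ on simple
modules and on weight modules, and then show that they preserve links.

\emph{Simple modules.} By (P4), $C$ is split on either side. So $H(C)$ induces a
Morita equivalence. For simple $V$ we put $V'=H(C)\otimes_LV$, and then
$C\otimes_LV\cong V'[-d(1)]$ in the derived category.

\emph{Weight modules.} Fix a power $n$ of $\ell$. Let $\cT_G$ be the category of
$\ell$-permutation $kGe_G$-modules whose summands have vertices of order at most
$n$, modulo the maps $f$ such that $f(Q)=0$ for all $Q$ of order $n$. By (P2) and
(P3), the Brauer constructions identify $\cT_G$ with the product of the categories
of projective $k\oN_G(Q)\br_Q(e_G)$-modules, over the classes of subgroups $Q$ of
order $n$. An indecomposable projective module over a group algebra has isomorphic
head and socle. So the weight modules with vertex of order $n$ are exactly the
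objects of $\cT_G$ with endomorphism ring $k$. Define $\cT_L$ in the same way.

Let $R$ be an $\ell$-subgroup of $G$. By Lemma~\ref{lem:tensor}, the complex
$(C\otimes_LV)(R)$ is, naturally in the $\ell$-permutation module $V$, a direct
sum of complexes
\begin{equation}\label{eq:local}
C(\Delta Q)\otimes_{\C_L(Q)}V(Q),\qquad\text{with $Q\le L$ conjugate to $R$ in $G$.}
\end{equation}
The analogous statement holds for $C^*$. Hence the terms of $C$ and $C^*$ define
additive functors between $\cT_L$ and $\cT_G$, and $C\otimes_L-$ is an equivalence
of homotopy categories $\Ho^b(\cT_L)\to\Ho^b(\cT_G)$.

Let $V$ be indecomposable, with vertex $Q$ of order $n$, and let $|R|=n$. In
\eqref{eq:local} only the $L$-conjugates of this vertex contribute. By (P4),
$(C\otimes_LV)(R)$ therefore has cohomology only in degree $d(Q)$. Using (P4)
again, $C\otimes_LV\cong V'[-d(Q)]$ in $\Ho^b(\cT_G)$ for some object $V'$ of
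$\cT_G$. As the functor is an equivalence, $V$ and $V'$ have isomorphic
endomorphism rings, and $V\mapsto V'$ is injective. Every indecomposable object of
$\cT_G$ occurs, since the classes of the $V'$ span the Grothendieck group of
$\Ho^b(\cT_G)$. Letting $n$ vary, we obtain a bijection on weight modules.

\emph{Links.} Both bijections are $A$-equivariant, since
${}^a(C\otimes_LV)\simeq C\otimes_L{}^aV$. Remove the contractible summands of
$C$. For each $a\in A$ we can then choose a bijective chain map $t_a:C\to C$ that
is $a$-semilinear on both sides.

The functor $C\otimes_L-$ is also an equivalence between homotopy categories of
bimodules. So every chain map $C\to C$ that is linear on the left and
$a^{-1}$-semilinear on the right comes, up to homotopy, from such a map of
$kLe_L$. That is, it is homotopic to right multiplication $r_v$ by some
$v\in\cZ_a(L)$. Hence for $a,a'\in A$ and $u\in\cZ_a(G)$ there are $z\in Z(kL)$
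and $v\in\cZ_a(L)$ such that, up to homotopy,
\begin{equation}\label{eq:zv}
t_at_{a'}=r_zt_{aa'}\qquad\text{and}\qquad u_C=r_vt_a.
\end{equation}

Let $V$ be a simple module or a weight module of $kLe_L$. For $f\in\cE_a(V)$, the
$a$-semilinear chain map $t_a\otimes f$ of $C\otimes_LV$ induces an element
$[t_a\otimes f]$ of $\oE_a(V')$, through the isomorphisms found above. If $f$ is
bijective, this element is invertible. Composing $f$ with a nilpotent endomorphism
of $V$ makes it zero. So $f\mapsto[t_a\otimes f]$ is a linear bijection
$\oE_a(V)\to\oE_a(V')$. By \eqref{eq:zv},
\begin{equation}\label{eq:same}
[t_a\otimes f]\,[t_{a'}\otimes f']=[t_{aa'}\otimes z_Vff']
\qquad\text{and}\qquad u_{V'}=[t_a\otimes v_V].
\end{equation}
The elements $z$ and $v$ do not depend on $V$. So if $\iota$ links a simple module
$S$ with a weight module $W$, then \eqref{eq:same} shows that
$[t_a\otimes f]\mapsto[t_a\otimes\iota(f)]$ links $S'$ with~$W'$.
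\end{proof}

\subsection{Deligne--Lusztig varieties}\label{sub:DL}
Varieties are now quasi-projective over $\overline{\mathbb F}_p$, with $p\ne\ell$.
If a finite group acts on a variety $\bX$, Rickard \cite{Ri94} constructs a complex
$\GG(\bX)$ of $\ell$-permutation modules with cohomology $H_c^*(\bX,k)$, and shows
that $\GG(\bX)(Q)\simeq\GG(\bX^Q)$ for each $\ell$-subgroup $Q$. We take it without
contractible summands.

Let $\bG$ be connected reductive, with Steinberg map $F$ and dual $(\bG^*,F)$. Let
$s\in\bG^{*F}$ be a semisimple $\ell'$-element. Let $\bL^*$ be an $F$-stable Levi
subgroup containing $\C^\circ_{\bG^*}(s)\C_{\bG^*}(s)^F$, and let $\bL\le\bG$ be
dual to it. Put $G=\bG^F$ and $L=\bL^F$, and let $e_G\in kG$ and $e_L\in kL$ be the
Brou\'e--Michel idempotents of $s$. If $\bU$ is the unipotent radical of a
parabolic subgroup with Levi complement $\bL$, set
\[\bY_\bU=\{g\bU\in\bG/\bU\mid g^{-1}F(g)\in\bU\,F(\bU)\},
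\qquad C_\bU=\GG(\bY_\bU)e_L.\]

\begin{thm}[Bonnaf\'e--Rouquier, Bonnaf\'e--Dat--Rouquier]\label{thm:BDR}
\leavevmode
\begin{enumerate}[\rm(i)]
\item $C_\bU$ is a splendid Rickard complex for $(e_G,e_L)$.
\item It is pure, of degree $d_\bU(Q)=\dim\C_\bU(Q)-\dim\C_{\bU\cap F(\bU)}(Q)$.
\item Up to isomorphism, the bimodule $M=H(C_\bU)$ does not depend on $\bU$.
\end{enumerate}
\end{thm}

Part (i) is \cite[Thm.~7.7]{BDR17}, in the case where the action of $L$ does not
have to be extended, and (iii) is \cite[Thm.~1.3]{BDR17}. Part (ii) is established
there in the course of proving (i), as follows. The fixed points of $\Delta Q$ on
$\bY_\bU$ form the Deligne--Lusztig variety of $\C_\bU(Q)$ in $\C_\bG(Q)$, which
has dimension $d_\bU(Q)$ \cite[Prop.~3.4]{BDR17}. The series occurring in
$\br_Q(e_L)$ again have connected centralizer inside the dual Levi subgroup
\cite[\S4]{BDR17}. The vanishing theorem \cite[Thm.~11.7]{BR03} therefore applies.

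\subsection{A complex stable under automorphisms}\label{sub:aut}
Let $A\le\Aut(G)$ consist of the automorphisms induced by those bijective
endomorphisms of $\bG$ which commute with $F$ and stabilize $\bL$ and $e_L$. Such
an endomorphism $\sigma$ gives a universal homeomorphism
$\bY_\bU\to\bY_{\sigma(\bU)}$, and hence a semilinear isomorphism on cohomology.
By Theorem~\ref{thm:BDR}(iii), ${}^aM\cong M$ for all $a\in A$. In particular $A$
fixes $e_G$. In view of Lemma~\ref{lem:rigid}, it only remains to make the degree
function invariant.

\begin{prop}\label{prop:stable}
There is a pure Rickard complex $C$ for $(e_G,e_L)$ with ${}^aC\simeq C$ for all
$a\in A$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of rays in $X(Z(\bL)^\circ)\otimes\mathbb Q$ spanned by the
restrictions of the roots of $\bG$ outside $\bL$. The root subgroups belonging to
$\rho\in\Sigma$ generate a unipotent group $\bU_\rho$ normalized by $\bL$; let
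$\fu_\rho$ be its Lie algebra. For an $\ell$-subgroup $Q$ of $L$, put
\[n_\rho(Q)=\dim\C_{\bU_\rho}(Q)=\dim\fu_\rho^Q.\]
The two dimensions agree because $Q$ is a $p'$-group. A bijective endomorphism
$\sigma$ of $\bG$ that stabilizes $\bL$ permutes $\Sigma$, commuting with $-1$.
We have $\sigma(\bU_\rho)=\bU_{\sigma\rho}$, so
$n_{\sigma\rho}(\sigma(Q))=n_\rho(Q)$. In particular $n_{F\rho}=n_\rho$. Also
$n_{-\rho}=n_\rho$, since the $\bL$-modules $\fu_{-\rho}$ and $\fu_\rho^*$ have the
same weights and hence the same composition factors. So $n_\rho=n_O$ depends only
on the orbit $O$ of $\rho$ under $\langle F,-1\rangle$.

The group $\bU$ is the product of the $\bU_\rho$ with $\rho\in\Sigma^+$, where
$\Sigma=\Sigma^+\sqcup-\Sigma^+$. Therefore
\[d_\bU=\sum_Om_On_O,\qquad m_O=|O\cap(\Sigma^+\setminus F\Sigma^+)|.\]
Let $\rho\in O$ and $|O|=2r$. Then $m_O$ is the number of changes of sign in the
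sequence $\rho,F\rho,\dots,F^r\rho=\pm\rho$. So $m_O$ is odd exactly when $O$ is a
single $F$-orbit, a property preserved by every $\sigma$ that commutes with $F$.
Choose an integer $m\ge\max_Om_O$, and let $m'_O\in\{m,m+1\}$ have the parity of
$m_O$. Then the function $d=\sum_Om'_On_O$ is $A$-invariant. Pick $\rho_O\in O$
and consider the $\bL$-module
\[\bV=\bigoplus_O\fu_{\rho_O}^{\oplus(m'_O-m_O)/2},
\qquad\text{for which}\qquad d(Q)=d_\bU(Q)+2\dim\bV^Q.\]

View $\bV$ as a variety with an action of $L$, and put $E=\GG(\bV)$. As $\bV^Q$ is
an affine space, $E(Q)$ has one-dimensional cohomology, in degree $2\dim\bV^Q$.
The cohomology of $E$ is the trivial module, being the top cohomology of an
irreducible variety. By Lemma~\ref{lem:bouc}, $E\otimes E^*\simeq k$. Put
$T=\Ind_{\Delta L}^{L\times L}E\cong kL\otimes_kE$, where $L\times L$ acts on the
last $E$ through its second factor. Both $T\otimes_LT^*$ and $T^*\otimes_LT$ are
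induced from $E\otimes E^*$, so $T$ is a Rickard complex for $kL$. It is pure, with
$H(T)\cong kL$. By Lemma~\ref{lem:rigid}, left and right multiplication by $e_L$
on $T$ are homotopic. So $e_LT\simeq e_LTe_L\simeq Te_L$, and $e_LTe_L$ is a
Rickard complex for $(e_L,e_L)$.

It follows that $C=C_\bU\otimes_Le_LTe_L\simeq C_\bU\otimes_kE$ is a Rickard
complex for $(e_G,e_L)$. By (P1) it is pure of degree $d$, with $H(C)\cong M$. The
same holds for each ${}^aC$, so ${}^aC\simeq C$ by Lemma~\ref{lem:rigid}.
\end{proof}

\section{Reduction to quasi-isolated blocks}\label{sec:red}

From now on $\bG$ is simple and simply connected, and $G/Z(G)$ is simple. Fix a
semisimple $\ell'$-element $s\in\bG^{*F}$. The group
$\C^\circ_{\bG^*}(s)\C_{\bG^*}(s)^F$ contains a maximal torus. So the centralizer
$\bL^*$ of its connected centre is the smallest Levi subgroup containing it, and
$\bL^*$ is $F$-stable. The element $s$, and the blocks in $e_G$, are
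\emph{strictly quasi-isolated} if $\bL^*=\bG^*$. We use the notation of
\S\S\ref{sub:DL}--\ref{sub:aut} for this choice of $\bL^*$. The following is
\cite[Hypothesis~5.5(b)]{FLZ22}.

\begin{hpo}\label{hyp}
Let $\bH$ be any simple, simply connected group in characteristic $p$ whose Dynkin
diagram embeds in that of $\bG$, and $F'$ any Steinberg map for which
$\bH^{F'}/Z(\bH^{F'})$ is simple. Then each strictly quasi-isolated $\ell$-block
of $\bH^{F'}$ has an iBAW-bijection.
\end{hpo}

\subsection{The Levi subgroup}
We need only the following weak form of \cite[Prop.~4.9]{Ru22a}, which says
nothing about the structure of $A$.

\begin{lem}\label{lem:aut}
We have $\Aut(G)_{e_G}=\Inn(G)A$.
\end{lem}

\begin{proof}
Let $\cX_G$ and $\cX_L$ be the rational series of $s$ in $\bG$ and $\bL$, viewed as
sets of pairs $(\bT,\theta)$; see \cite[\S\S2.5--2.6]{GM20}. Every maximal torus
containing $s$ lies in $\bL^*$. So every member of $\cX_G$ is $G$-conjugate to a
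member of $\cX_L$.

The group $\bL$ can be recovered from any $(\bT,\theta)\in\cX_L$. View $\theta$ as
a character of $Y(\bT)$, through $Y(\bT)/(F-1)Y(\bT)\cong\bT^F$. Let $W_\theta$ be
its stabilizer in the Weyl group, and let $W_\theta^\circ$ be generated by the
reflections whose coroots lie in its kernel. Under duality these are the Weyl
groups of $\C_{\bG^*}(s)$ and $\C^\circ_{\bG^*}(s)$. By Lang's theorem,
$\{w\in W_\theta\mid w^{-1}F(w)\in W^\circ_\theta\}$ is the Weyl group of
$\C^\circ_{\bG^*}(s)\C_{\bG^*}(s)^F$. The smallest parabolic subgroup containing it
is thus the Weyl group of $\bL$. This recipe commutes with every bijective
endomorphism of $\bG$ that commutes with $F$, since such a map sends coroots to
$p$-power multiples of coroots, and $\theta$ has order prime to $p$.

By Steinberg's theorem \cite[\S2.5]{GLS98}, each automorphism of $G$ is induced by
such an endomorphism $\sigma$. If $\sigma$ fixes $e_G$, it stabilizes $\cX_G$.
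Fix $(\bT,\theta)\in\cX_L$. After composing $\sigma$ with conjugation by an element
of $G$, we have $\sigma(\bT,\theta)\in\cX_L$. Then $\sigma(\bL)=\bL$ by the previous
paragraph. The series $\sigma(\cX_L)$ meets $\cX_L$ and so equals it. Hence
$\sigma$ fixes $e_L$.
\end{proof}

\begin{prop}\label{prop:levi}
If Hypothesis~\ref{hyp} holds and $\bL\ne\bG$, then $e_L$ is $A$-good.
\end{prop}

\begin{proof}
The group $[\bL,\bL]$ is simply connected \cite[Prop.~12.14]{MT11}. So
$N=[\bL,\bL]^F$ is a direct product of groups $N_i\cong\bH_i^{F_i}$, one for each
$F$-orbit of simple components. Here $\bH_i$ is a component in an orbit of length
$r_i$, and $F_i=F^{r_i}$. The group $X=L\rtimes A$ permutes the $N_i$, and $L/N$
is abelian.

Let $e$ be the sum of the blocks of $N$ covered by blocks in $e_L$, and let
$b=\bigotimes b_i$ be one of them. Deligne--Lusztig characters are compatible with
restriction to $N$ (see \cite[\S15.1]{CE04}). So $b_i$ lies in the series of the
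image $s_i$ of $s$ under the dual map $\bL^*\to\bH_i^*$. If a proper Levi subgroup
of $\bH_i^*$ contained $\C^\circ_{\bH_i^*}(s_i)\C_{\bH_i^*}(s_i)^{F_i}$, its
preimage would contradict the minimality of $\bL^*$. So $b_i$ is strictly
quasi-isolated.

If $N_i/Z(N_i)$ is simple, then $b_i$ has an iBAW-bijection by hypothesis.
Otherwise $N_i$ is solvable or is $\operatorname{Sp}_4(2)\cong\fS_6$, by
\cite[Thm.~24.17]{MT11}, since a proper Levi subgroup has no component of type
$\mathsf G_2$ or $\mathsf F_4$. Then $b_i$ has an iBAW-bijection by
Proposition~\ref{prop:up}, applied to the trivial subgroup or to the alternating
group $\mathfrak A_6$, which is BAW-good by \cite{Ma14}.

By Lemma~\ref{lem:prod} each such $b$ is $X_b$-good, so $e$ is $X$-good. By
Proposition~\ref{prop:up}, $e$ is $A$-good in $kL$, and hence so is its summand
$e_L$.
\end{proof}

\subsection{Proof of the main theorem}

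\begin{proof}[Proof of Theorem~\ref{main}]
Let $b$ be a block of $G$, and choose $s$ such that $b$ lies in $e_G$. If
$\bL=\bG$, then $b$ has an iBAW-bijection by hypothesis. Otherwise $e_L$ is
$A$-good by Proposition~\ref{prop:levi}. Then $e_G$ is $A$-good by
Theorem~\ref{thm:transfer} and Proposition~\ref{prop:stable}, and so it is
$\Aut(G)_{e_G}$-good by Lemma~\ref{lem:aut}. In both cases there is an
$\Aut(G)_b$-matching between the simple modules and the weight modules of $b$.

Let $S$ be a simple module in $b$, with Brauer character $\psi$, matched with the
weight module $W$ of $(Q,\vhi)$. Put $Z=Z(G)\cap\ker\psi$. The $\ell'$-part of $Z$
acts trivially on the whole block. The $\ell$-part lies in the radical subgroup
$Q$, so it acts trivially on $\Ind_Q^Gk$ and on its summand $W$. Thus $W$ is the
weight module of $(QZ/Z,\vhi)$ for $G/Z$. The group $Z(G)$ is cyclic or a Klein
four group. By Lemma~\ref{lem:central}, $S$ and $W$ are therefore
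$\Aut(G)_\psi$-linked as modules for $G/Z$. Lemma~\ref{lem:triples} now gives
\eqref{eq:triple} for $G/Z$. So $b$ is BAW-good.
\end{proof}

\begin{rmk}
The assumption that $G$ is the universal covering group served only to phrase the
conclusion. Whenever $G/Z(G)$ is simple, the proof shows that
Hypothesis~\ref{hyp} gives an iBAW-bijection for every block of $G$, compatible
with the central quotients above.
\end{rmk}

\end{document}
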